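\documentclass[preprint,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Sc}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Exact decomposition of the controlled 3D Gross-Pitaevskii equation for arbitrary initial states, and the time it requires}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The controlling potential method gives exact solutions of the three dimensional Gross-Pitaevskii equation as products of a solution of a 2D linear Schr\"odinger equation and a solution of a 1D nonlinear one. It applies only to a condensate that is already in a product state. This restriction is removed here. It is shown that, in an isotropic harmonic trap of frequency $\omega$, any smooth rapidly decreasing state, whatever its vortex structure, can be turned exactly into any other one of the same norm in any time $T>\pi/\omega$. In particular, it can be loaded exactly onto a prescribed product solution. The controlling potential is real, bounded, smooth in space and vanishes at infinity. The time is sharp: for $T<\pi/\omega$, no bounded potential brings a compactly supported state onto an exponentially localized one, such as a bright soliton. The same threshold, set by the longitudinal frequency, holds for any transverse trap if that trap may be retuned.
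\end{abstract}

\maketitle

\section{Introduction}

The mean field dynamics of a trapped Bose-Einstein condensate follows the three dimensional (3D) Gross-Pitaevskii equation (GPE) \cite{DGPS}, for which few exact localized solutions are known. The controlling potential method (CPM) produces such solutions by choosing the wave function first and then finding an additional potential that sustains it. Fedele, Jovanovi\'c, De Nicola, Eliasson and Shukla \cite{F1} showed that, with an explicit controlling potential, the product of a solution of a 2D linear Schr\"odinger equation and a solution of a 1D nonlinear one solves the 3D GPE. This was then applied to Hermite-Gauss modes and solitons \cite{F2}. As noted in Ref.~\cite{F1}, only a subset of the solutions is obtained: the condensate must be in a product state from the start.

Removing this restriction is a problem of exact control. Fast-forward methods compute a driving potential from the hydrodynamic form of the equation \cite{FF}, but this potential can diverge at the zeros of the wave function \cite{STA}. In control theory, exact steering is known near suitable stationary states in one dimension \cite{BL} and, for the linear equation, in bounded domains of dimension at most three \cite{Puel}. Global results in dimension one were first found for linear equations \cite{N09}. For nonlinear equations on the circle they were obtained very recently by Buffe, Duca and Robert \cite{BDR}, for a class of states without zeros, and by Nersesyan \cite{N26}, for all $H^2$ states. The latter removes the zeros by a phase imprint followed by free evolution, and points out that the argument does not extend directly to higher dimensions, where zeros can survive perturbations. In the whole 3D space, the results known to us for general states concern approximate steering \cite{DP,BP}. Most of these works use finitely many potentials of fixed shape. Here, as in the CPM and in Ref.~\cite{Puel}, the shape of the potential is free.

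In this paper, we prove two \textit{decomposition theorems}. The first connects any two Schwartz states of equal norm by an exact solution of the controlled 3D GPE, in any time longer than half a period of the trap. The decomposition of Ref.~\cite{F1} can therefore be imposed on every such initial state. The second shows that half a period cannot be shortened. To our knowledge, neither global exact controllability in this setting nor its minimal time was known, even for the linear equation.

\section{Controlled Gross-Pitaevskii equation}

With $\hbar$ and the atomic mass equal to one, the controlled GPE reads
\begin{equation}\label{GPE}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\left[V_{trap}+V_{contr}+q|\psi|^2\right]\psi ,\qquad
V_{trap}=V_\bot(\mathbf r_\bot,t)+V_z(z,t),
\end{equation}
where $q$ is any real number. We also write $x=(\mathbf r_\bot,z)$, $\jx=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. The result of Ref.~\cite{F1} is the following. Suppose that $\int|\psi_\bot|^2d^2\mathbf r_\bot=1$ and
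\begin{equation}\label{pair}
i\partial_t\psi_\bot=\left(-\tfrac12\nabla_\bot^2+V_\bot\right)\psi_\bot,\qquad
i\partial_t\psi_z=\left(-\tfrac12\partial_z^2+V_z+q_{1D}|\psi_z|^2\right)\psi_z,
\end{equation}
with $q_{1D}(t)=q\int|\psi_\bot|^4d^2\mathbf r_\bot$. Then $\psi_\bot\psi_z$ solves Eq.~(\ref{GPE}) for
\begin{equation}\label{hold}
V_{contr}=\left(q_{1D}-q|\psi_\bot|^2\right)|\psi_z|^2 .
\end{equation}

We study a loading interval $0\le t\le T$, during which
\begin{equation}\label{class}
V_z=\tfrac12\omega^2z^2,\qquad V_{contr}=U(\mathbf r_\bot,t)+W(x,t).
\end{equation}
All potentials are real. The term $U$ retunes the transverse trap and will be zero if the trap is isotropic. Both $V_\bot$ and $U$ are piecewise continuous in $t$ and polynomially bounded in $\mathbf r_\bot$.

Let $\Sc$ be the Schwartz space on $\mathbb R^3$. Let $\mathcal V$ be the Fr\'echet space of smooth real functions that tend to zero at infinity together with all their derivatives. We call a solution \textit{regular} if it is continuous and piecewise $C^1$ in $t$ with values in $\Sc$. Regular solutions conserve the $L^2$ norm $\|\cdot\|$ and are determined by their initial values, by Gronwall's inequality for the $L^2$ norm of a difference. We call $W$ \textit{localized} if $[0,T]$ splits into finitely many intervals on each of which, up to the endpoints, $W$ is smooth in $(x,t)$ and continuous in $t$ with values in $\mathcal V$.

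If $\psi$ is a regular solution of the linear equation ($q=0$) with a potential $W$, it solves the GPE with the prescribed potential $W-q|\psi|^2$, and conversely. In a harmonic trap this substitution preserves the class of localized potentials, and it always preserves the class of bounded ones. We may therefore take $q=0$ in the proofs.

Two classical transformations will be used. The first is Madelung's. If $\rho>0$ and the real function $\Theta$ satisfy
\begin{equation}\label{cont}
\partial_t\rho+\nabla\cdot(\rho\nabla\Theta)=0,
\end{equation}
then $\sqrt\rho\,e^{i\Theta}$ solves the linear Schr\"odinger equation with the real total potential
\begin{equation}\label{mad}
V=-\partial_t\Theta-\tfrac12|\nabla\Theta|^2+\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}.
\end{equation}
The second is the lens transformation \cite{Nied}. Let $b(t)>0$ solve $b''+\omega^2b=0$. In $n$ space variables, the unitary substitution
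\begin{equation}\label{lens}
\psi(x,t)=b^{-n/2}\,e^{ib'|x|^2/2b}\,u(x/b,\tau),\qquad d\tau=dt/b^2,
\end{equation}
removes the potential $\omega^2|x|^2/2$ and multiplies any remaining potential by $b^2$.

\section{The decomposition properties for arbitrary initial states}

\noindent\textbf{\small DECOMPOSITION THEOREM 1.}

\medskip
\noindent\textit{Let $\omega>0$, $T>\pi/\omega$ and $U=\frac12\omega^2|\mathbf r_\bot|^2-V_\bot$, so that $U=0$ in an isotropic trap. For any $\psi_0,\psi_1\in\Sc$ with $\|\psi_0\|=\|\psi_1\|$, there is a localized $W$ for which Eqs.~(\ref{GPE}) and (\ref{class}) have a regular solution with $\psi(0)=\psi_0$ and $\psi(T)=\psi_1$.}

\textit{In particular, let $\psi_\bot,\psi_z$ solve Eqs.~(\ref{pair}) for $t\ge T$, and let their product at $t=T$ belong to $\Sc$ and have norm $\|\psi_0\|$. Then $V_{contr}$ can be chosen so that the solution issued from $\psi_0$ equals $\psi_\bot\psi_z$ for all $t\ge T$, with $V_{contr}$ given by Eq.~(\ref{hold}) for those times.}

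\medskip
\noindent The second statement follows from the first with $\psi_1=\psi_\bot(T)\psi_z(T)$. To prove the first, we discard the trivial case $\psi_0=0$, take $q=0$, and rescale so that $\omega=1$ and $\|\psi_0\|=1$. After a constant shift of the energy, which only changes the phase of $\psi_1$, the equation is
\begin{equation}\label{lin}
i\partial_t\psi=H\psi+W\psi,\qquad H=\tfrac12\left(-\nabla^2+|x|^2-3\right).
\end{equation}
The ground state $G=\pi^{-3/4}e^{-|x|^2/2}$ satisfies $HG=0$, and $e^{-i\pi H/2}$ is the unitary Fourier transform $\F$. Let $\Sigma^n$ be the space with norm $\|f\|_n=\|(H+1)^{n/2}f\|$, which is equivalent to $\sum_{|\alpha|+|\beta|\le n}\|x^\alpha\partial^\beta f\|$. These norms define the topology of $\Sc$ and are preserved by $e^{-itH}$. A localized $W$ acts boundedly on each $\Sigma^n$, so the Dyson series gives a propagator bounded on each $\Sigma^n$.

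The obstacle to using Eq.~(\ref{mad}) is the zeros of $\psi$. Even a state very close to $G$ may have infinitely many vortex lines far from the centre. We first approach $G$ (Lemma 1). We then add, at the centre of the trap, a component whose momentum distribution decays slowly (Lemma 2). A quarter of a period later, this component has become a spatial tail that dominates the error, and the state has no zeros. The same is done backwards from $\psi_1$, with the same tail, and the two halves are joined (Lemma 3). Combining approximate control, an exact step and time reversal is a standard scheme \cite{N09,N26}. The new ingredient is the tail.

\medskip
\noindent\textbf{\small LEMMA 1.} \textit{Let $f_0\in\Sc$ with $\|f_0\|=1$, let $n\in\mathbb N$ and $\delta,\eps>0$. Some localized potential takes $f_0$ in time $\delta$ to a state $f$ with $\|f-G\|_n\le\eps$.}

\medskip
\noindent The proof uses fast phase imprints and dilations, as in Refs.~\cite{DP,BP}, and a product formula argument of the kind used in Ref.~\cite{LB}. Let $\mathcal A_t$ be the set of linear maps $X:\Sc\to\Sc$ with the following property: for all $f\in\Sc$, $n$ and $\eta>0$, some localized potential acting for a time at most $t+\eta$ takes $f$ to within $\eta$ of $Xf$ in $\Sigma^n$. Then $e^{-itH}\in\mathcal A_t$, $\mathcal A_0=\bigcap_{t>0}\mathcal A_t$, and each $\mathcal A_t$ is closed under pointwise limits in $\Sc$. Moreover $\mathcal A_t\mathcal A_{t'}\subset\mathcal A_{t+t'}$: choose the later potential first, and use the boundedness of its propagator.

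For real $\varphi\in C_c^\infty$, apply $W=-\varphi/\eta$ during a time $\eta$. By the Dyson series, the propagator tends strongly to $e^{i\varphi}$ on each $\Sigma^n$ as $\eta\to0$. Hence $e^{i\varphi}\in\mathcal A_0$. Cutting off at a large radius extends this to every smooth real $\varphi$ with polynomially bounded derivatives.

Put $M_\alpha f=\alpha^{-3/2}(\F f)(\cdot/\alpha)$. By Mehler's formula, $e^{-itH}$ is $M_{\sin t}$ multiplied on both sides by quadratic phases, for $0<t<\pi/2$. Thus $M_\alpha\in\mathcal A_{\arcsin\alpha}$. Since $M_\alpha M_{\alpha^2}M_\alpha=\F^{-1}$ for every $\alpha$, both $\F^{-1}$ and $\F=\F^{-3}$ belong to $\mathcal A_0$.

Consequently $e^{\pm iD\cdot YD/2}\in\mathcal A_0$, where $D=-i\nabla$ and $Y$ is any real symmetric matrix. Conjugation by this operator changes $a\cdot x$ into $a\cdot x+(Ya)\cdot D$. It follows that
\begin{equation}\label{cos}
\exp\left[i\mu\cos(a\cdot x+a'\cdot D+\theta)\right]\in\mathcal A_0
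\qquad(a,a'\in\mathbb R^3,\ a\ne0,\ \mu,\theta\in\mathbb R).
\end{equation}
The cosine is a bounded operator on $\Sigma^n$, of norm at most $C_n(1+|a|+|a'|)^n$.

Finally, choose a Hermitian operator $A$, with range in the span of $f_0$ and $G$, such that $e^{iA}f_0=G$. Its kernel is a Schwartz function, so it has a Weyl expansion $A=\int c\,e^{i(a\cdot x+a'\cdot D)}da\,da'$ with a Schwartz coefficient $c(a,a')$ \cite{Folland}. Taking the Hermitian part gives
\[
A=\int|c|\cos(a\cdot x+a'\cdot D+\arg c)\,da\,da' .
\]
Hence $A$ is the strong limit, on every $\Sigma^n$, of uniformly bounded finite Riemann sums $A_j$ with nodes $a\neq0$. By Eq.~(\ref{cos}) and the Lie product formula for bounded operators, $e^{iA_j}\in\mathcal A_0$. By the exponential series, $e^{iA_j}\to e^{iA}$ strongly, so $e^{iA}\in\mathcal A_0$. This brings $f_0$ within $\eps$ of $G$ in a time at most $\delta$. We set $W=0$ for the remaining time, which preserves the distance to $G$. Lemma 1 is proved.

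\medskip
\noindent\textbf{\small LEMMA 2.} \textit{Let $\delta>0$ and $N\in\mathbb N$. Let $\mathcal H\subset\Sc$ be bounded in $C^4(\overline{B_7})$, and let every Schwartz seminorm taken over $|x|\ge1$ be bounded on $\mathcal H$. There are $\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$, $f\in\Sc$ and $\|f-G\|_{N+5}\le\eps$, then for each $h\in\mathcal H$ some localized potential takes $f$ in time $\delta$ to}
\[
G+\eps h+g_h,\qquad\|g_h\|_N\le C\eps,
\]
\textit{and the set $\{g_h:h\in\mathcal H\}$ is bounded in $\Sc$.}

\medskip
\noindent The last assertion is the essential one, because $\mathcal H$ itself need not be bounded in $\Sc$. In the proof, $O(\eps)$ is uniform in $f$, $h$ and $t\in[0,\delta]$. Take a smooth $\theta(t)$ with values in $[0,1]$, equal to $0$ near $t=0$ and to $1$ near $t=\delta$, and put
\[
u=e^{-itH}f,\qquad w=G+\eps\left[h-i(t-\delta)Hh\right],\qquad v=(1-\theta)u+\theta w .
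\]
Both $u-G$ and $v-G$ are $O(\eps)$ in $C^2(\overline{B_7})$, and in $C^{N+3}$ on the shell $1\le|x|\le7$. For small $\eps_0$, the real parts of $u$ and $v$ are thus bounded below by a positive constant on $B_7$, and we use principal arguments. The defect of $v$ in the continuity equation is
\[
Q=\partial_t|v|^2+\nabla\cdot(|v|^2\nabla\arg v)
=2\,\mathrm{Re}\left\{\bar v\left[\theta'(w-u)+\eps\theta\,(t-\delta)H^2h\right]\right\}.
\]
It vanishes at $t=0$ and $t=\delta$. It is $O(\eps)$ in $C^0(\overline{B_7})$ and in $C^{N+3}$ on the shell. Let $\sigma$ solve
\[
\nabla\cdot(|v|^2\nabla\sigma)=-Q\ \ \text{in }B_7,\qquad\sigma=0\ \ \text{on }\partial B_7 .
\]
Then $\sigma$ is smooth in $(x,t)$ and vanishes at $t=0,\delta$, and the pair $(|v|^2,\arg v+\sigma)$ satisfies Eq.~(\ref{cont}). The global $W^{2,p}$ estimate with $p>3$ \cite{GT} gives $\sigma=O(\eps)$ in $C^1(\overline{B_7})$. Interior Schauder estimates then give $\sigma=O(\eps)$ in $C^{N+2}$ on the smaller shell $Z=\{3/2\le|x|\le11/2\}$.

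Choose $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and set
\[
\Theta=\chi\,(\arg v+\sigma)+(1-\chi)\arg u .
\]
Since $\nabla\Theta=O(\eps)$, its flow moves points by less than $1/2$ during the time $\delta$, if $\eps_0$ is small. We may therefore define $\rho>0$ on $B_6$ by solving Eq.~(\ref{cont}) along characteristics, with $\rho(0)=|f|^2$. Characteristics ending in $B_2$ stay in $B_3$, so $\rho=|v|^2$ on $B_2$. Those ending in $9/2\le|x|<6$ stay outside $B_4$, so $\rho=|u|^2$ there.

Define $\psi=\sqrt\rho\,e^{i\Theta}$ on $B_6$ and $\psi=u$ outside. By Eq.~(\ref{mad}), $\psi$ solves Eq.~(\ref{lin}) with a smooth real $W$ supported in $B_5$, and $\psi(0)=f$. The remainder $g_h=\psi(\delta)-G-\eps h$ vanishes on $B_2$ and equals $u(\delta)-G-\eps h$ for $|x|\ge5$. On $2\le|x|\le5$ it involves only characteristics lying in $Z$, where $\Theta=O(\eps)$ in $C^{N+2}$. The flow is then $O(\eps)$-close to the identity in $C^{N+1}$, so $g_h=O(\eps)$ in $C^N$ there. This gives $\|g_h\|_N\le C\eps$.

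Now fix $f$ and $\eps$. On $1\le|x|\le7$, all spatial derivatives of $v$ and $Q$ are bounded independently of $h$. By interior regularity the same holds for $\sigma$ and $\Theta$ on $Z$, and hence for $g_h$ on $2\le|x|\le5$. Together with the hypothesis on $\mathcal H$, this shows that $\{g_h\}$ is bounded in $\Sc$. Lemma 2 is proved.

\medskip
We next define the tails. By Harnack's inequality \cite{GT}, for each $j\ge1$ there is $\gamma_j\in(0,1)$ such that every bounded solution of $\nabla^2w+\mathbf b\cdot\nabla w=0$ in $1<|x|<3$, with $|\mathbf b|\le2j+17$, satisfies
\begin{equation}\label{har}
\osc_{|x|=2}w\le(1-\gamma_j)\osc_{1<|x|<3}w .
\end{equation}
Here $\osc$ is the supremum minus the infimum. Fix a smooth nondecreasing function $\nu$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\mathcal K$ be the family of functions
\begin{equation}\label{tail}
k(x)=\exp\left(-\int_0^{\log\jx}m(s)\,ds\right),\qquad m(s)=8+\sum_{j\ge1}\nu(s-s_j),
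\end{equation}
where $(s_j)$ is any sequence with $s_1\ge1$ and $s_{j+1}-s_j\ge1+1/\gamma_j$. We have $k\le\jx^{-8}$, with equality for $\log\jx\le s_1$. Also,
\begin{equation}\label{low}
m(\log\jx)\le8+j\quad\text{and}\quad k\ge\jx^{-8-j}\qquad\text{for }\log\jx\le s_{j+1}.
\end{equation}
Since $m(s)\le8+s$ and the derivatives of $m$ are bounded,
\begin{equation}\label{symb}
|\partial^\alpha k|\le C_\alpha\,(1+\log\jx)^{|\alpha|}\jx^{-|\alpha|}\,k ,
\end{equation}
with $C_\alpha$ independent of $k$. As $m\to\infty$, each $k$ belongs to $\Sc$.

\medskip
\noindent\textbf{\small LEMMA 3.} \textit{Let $k\in\mathcal K$ and $u_l=k(1+p_l)$, $l=0,1$, where $p_l\in\Sc$, $\mathrm{Re}\,p_l>-1$ and $\|u_0\|=\|u_1\|$. On any interval $[\tau_0,\tau_1]$, some localized $V$ takes $u_0$ to $u_1$ under $i\partial_\tau u=-\frac12\nabla^2u+Vu$.}

\medskip
\noindent Put $\rho_l=|u_l|^2$, $\Theta_l=\arg(1+p_l)\in\Sc$ and $J_l=\nabla\cdot(\rho_l\nabla\Theta_l)$. Then $J_l/k^2\in\Sc$ and $\int J_l=0$. Let $\theta(\tau)$ pass smoothly from $0$ to $1$, being constant near the endpoints. Let $\alpha_0,\alpha_1$ be smooth functions that vanish at both endpoints, with $\alpha_l'(\tau_l)=1$ and $\alpha_l'(\tau_{1-l})=0$. If they are uniformly small, then
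\[
\rho=(1-\theta)\rho_0+\theta\rho_1-\alpha_0J_0-\alpha_1J_1
\]
has the form $k^2(1+a)$, where $a$ is smooth in $\tau$ with values in $\Sc$ and $\inf(1+a)>0$. Its integral is constant in $\tau$. Equation (\ref{cont}) becomes
\begin{equation}\label{ell}
L\Theta\equiv\nabla^2\Theta+\mathbf b\cdot\nabla\Theta=F,\qquad\mathbf b=\nabla\log\rho,
\end{equation}
with $F=-\partial_\tau\rho/\rho\in\Sc$ and $\int\rho F=0$.

We claim that Eq.~(\ref{ell}) has a unique solution $\Theta\in\mathcal V$, and that it is smooth in $\tau$ with values in $\mathcal V$. The lemma follows from this claim. Indeed, $\partial_\tau\rho(\tau_l)=-J_l$, so uniqueness gives $\Theta(\tau_l)=\Theta_l$. The potential (\ref{mad}) is localized by Eq.~(\ref{symb}), and $\sqrt\rho\,e^{i\Theta}$ is the required regular solution.

To prove the claim, note that $\mathbf b=-2m(\log\jx)\,x/\jx^2+\nabla\log(1+a)$. There is thus $R_0\ge1$, independent of $\tau$, such that for $|x|\ge R_0$
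\[
\mathbf b\cdot x\le-7,\qquad|\mathbf b|\le\frac{2m+1}{|x|},\qquad L|x|\le0,\qquad L|x|^{-1}\ge|x|^{-3}.
\]
Put $c=\sup\jx^3|F|$. Let $\Theta$ be either a bounded solution in $\mathbb R^3$, or a solution in a ball $B_n$, $n>2R_0$, with zero normal derivative. For $R\ge R_0$ and $\eta>0$, the functions $\pm\Theta+c/|x|-\eta|x|$ are subsolutions outside $B_R$. They tend to $-\infty$ in the first case, and have negative outward derivative on $\partial B_n$ in the second. Their maxima are therefore attained on $|x|=R$. Letting $\eta\to0$, we find
\begin{equation}\label{ext}
\osc_{|x|\ge R}\Theta\le\osc_{|x|=R}\Theta+2c/R .
\end{equation}
Subtracting the solution in $B_{2R_0}$ with zero boundary values and applying Harnack's inequality, we also have
\[
\osc_{B_{R_0}}\Theta\le(1-\gamma)\osc_{B_{2R_0}}\Theta+Cc
\]
for some $\gamma>0$. Together with Eq.~(\ref{ext}), this gives
\begin{equation}\label{apr}
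\osc\Theta\le Cc
\end{equation}
on the whole domain, with $C$ independent of $n$ and $\tau$.

For existence, fix a nonzero $\beta\in C_c^\infty(B_1)$ with $\beta\ge0$. Solve the Neumann problem in $B_n$ with source $F-\mu_n\beta$, where $\mu_n=\int_{B_n}\rho F/\int\rho\beta$ ensures compatibility and tends to zero. Normalize the solutions to vanish at the origin. By Eq.~(\ref{apr}) and interior estimates, a subsequence converges to a bounded solution $\Theta$ of Eq.~(\ref{ell}).

We now show that $\Theta$ has a limit at infinity. Let $\Omega(R)$ be its oscillation on $|x|\ge R$, and suppose that $R\ge R_0$ and $s_j\le\log\langle3R\rangle<s_{j+1}$. In the shell $R<|x|<3R$, the solution of Eq.~(\ref{ell}) with zero boundary values is at most $c/R$ in modulus, by the barrier $c/|x|$. Subtract it from $\Theta$, rescale by $R$, and use Eqs.~(\ref{har}), (\ref{low}) and (\ref{ext}). The result is
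\[
\Omega(2R)\le(1-\gamma_j)\,\Omega(R)+5c/R .
\]
Let $R$ run over the powers of $2$. The terms $5c/R$ are summable. Each large $j$ occurs at least $1/\gamma_j$ times, by the spacing of the $s_j$, so the product of the factors $1-\gamma_j$ is zero. Hence $\Omega(R)\to0$, and after subtracting a constant we have $\Theta\to0$ at infinity.

The drift $\mathbf b$ is bounded with all its derivatives, so Schauder estimates on unit balls give $\Theta\in\mathcal V$. With Eq.~(\ref{apr}), they also bound each $C^j$ norm of any solution in $\mathcal V$ by Schwartz seminorms of its source, uniformly in $\tau$. This proves uniqueness. Finally,
\[
L_\tau\left[\Theta(\tau')-\Theta(\tau)\right]=F(\tau')-F(\tau)-\left[\mathbf b(\tau')-\mathbf b(\tau)\right]\cdot\nabla\Theta(\tau'),
\]
and $\partial_\tau\mathbf b$ is smooth in $\tau$ with Schwartz values. The same bounds show first that $\Theta$ is Lipschitz in $\tau$, and then that its difference quotients converge in $\mathcal V$. The derivative solves $L\partial_\tau\Theta=\partial_\tau F-\partial_\tau\mathbf b\cdot\nabla\Theta$, and the argument can be repeated. This proves the claim and Lemma 3.

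\medskip
We can now complete the proof of Theorem 1. Write $T=\pi+4\delta$. Use the lens transformation with $b=\cos(t-T/2)$ and $\tau=\tan(t-T/2)$, including the factor $e^{3i(t-T/2)/2}$ due to the energy shift. Since $T/2=2\delta+\pi/2$, a state $\phi$ left free from $t=2\delta$ has the lens image $\F\phi$ at $\tau=0$. At $\tau=-\eps$ its image is therefore
\[
\mathcal T_\eps\phi=\F\left(e^{i\eps|x|^2/2}\phi\right).
\]
Choose $N$ such that $\sup\jx^9|\mathcal T_\eps\phi|\le C\|\phi\|_N$ for all $0\le\eps\le1$, and let
\[
\mathcal H=\{\mathcal T_\eps^{-1}k:\ k\in\mathcal K,\ 0\le\eps\le1\}.
\]
By Eq.~(\ref{symb}) and $k\le\jx^{-8}$, the functions $|x|^4k$ and $\partial^\alpha(x^\beta k)$ with $|\alpha|\ge|\beta|$ are bounded in $L^1$, uniformly on $\mathcal K$. Thus $\mathcal H$ satisfies the hypotheses of Lemma 2.

Take $\eps\le\min(1,\eps_0)$. Apply Lemma 1 on $[0,\delta]$ with $n=N+5$, then Lemma 2 on $[\delta,2\delta]$ with $h=\mathcal T_\eps^{-1}k$, and then let the state evolve freely. For every $k\in\mathcal K$, we reach at $\tau=-\eps$ the state
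\[
G+\eps k+e_k^{(0)},\qquad e_k^{(0)}=\mathcal T_\eps g_h+(\mathcal T_\eps G-G).
\]
Do the same starting from $\bar\psi_1$, and apply the symmetry $\psi(t)\mapsto\bar\psi(T-t)$, which acts as $u(\tau)\mapsto\bar u(-\tau)$. This gives a controlled solution that starts at $\tau=\eps$ from a state $G+\eps k+e_k^{(1)}$ and ends at $\psi_1$ at time $T$. In both cases
\[
|e_k^{(l)}|\le C_1\eps\jx^{-9},
\]
with $C_1$ independent of $\eps$ and $k$. We fix $\eps$ so small that $2C_1\eps\le G$ wherever $\jx\le2C_1$. Then, for all $x$,
\begin{equation}\label{dom}
|e_k^{(l)}|\le\tfrac12\left(G+\eps\jx^{-8}\right).
\end{equation}

Only now do we choose the tail. By Lemma 2, the set $\mathcal B$ consisting of $G$ and all the $e_k^{(l)}$, $k\in\mathcal K$, is bounded in $\Sc$. We can therefore pick the $s_j$ successively, with the required spacing, so that
\[
|\partial^\alpha e|\le\tfrac12\eps\jx^{-8-2j}\qquad\text{for }e\in\mathcal B,\quad|\alpha|\le j,\quad\log\jx\ge s_j .
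\]
Let $k$ be the corresponding tail. By Eq.~(\ref{low}), the right-hand side is at most $\frac12\eps\jx^{-j}k$ for $s_j\le\log\jx\le s_{j+1}$. With Eq.~(\ref{symb}), this shows that $e/k\in\Sc$ for all $e\in\mathcal B$. With Eq.~(\ref{dom}), used for $\log\jx\le s_1$, it also shows that $|e_k^{(l)}|\le\frac12(G+\eps k)$ everywhere.

The two states thus have the form $\eps k(1+p_l)$, with $p_l\in\Sc$ and $\mathrm{Re}\,p_l\ge-1/2$. Both have norm one, because all the potentials are real. Lemma 3 joins them on $-\eps\le\tau\le\eps$, and the lens transformation maps its potential to a localized one. Theorem 1 is proved.

\medskip\medskip
\noindent\textbf{\small DECOMPOSITION THEOREM 2.}

\medskip
\noindent\textit{Let $\omega\ge0$ and $\omega T<\pi$. Let $\psi$ be a regular solution of Eqs.~(\ref{GPE}) and (\ref{class}), with any $U$ and any bounded $W$. If $\psi(0)$ vanishes in a half-space $z>z_0$, and $e^{az}\psi(T)\in L^2$ for some $a>0$, then $\psi\equiv0$.}

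\medskip
\noindent The closest earlier result is the Paley-Wiener type theorem of Kenig, Ponce and Vega \cite{KPV}, which concerns $L^2$ solutions and bounded potentials that are small at infinity. Here the solution is regular, but $W$ need not decay and the transverse trap is arbitrary. We give a direct proof by the weighted convexity method of Refs.~\cite{KPV,EKPV}.

Suppose that $\psi\not\equiv0$. We absorb $q|\psi|^2$ into $W$ and apply Eq.~(\ref{lens}) in the variable $z$ alone, with $b=\cos\omega(t-T/2)>0$. After renaming the variables and constants,
\begin{equation}\label{free}
i\partial_t\psi=\left[-\tfrac12\partial_z^2+B(t)\right]\psi+V\psi,\qquad|V|\le M,\qquad0\le t\le T,
\end{equation}
where $B(t)$ is a symmetric operator acting only on $\mathbf r_\bot$. The hypotheses keep their form. We translate $z$ so that the smallest possible value of $z_0$ is $0$.

We need one identity. Let $i\partial_\tau u=(\frac12D^2+B)u+E$, where now $D=-i\partial_y$. Let $\varphi(y,\tau)$ be a smooth real weight for which $f=e^\varphi u$ is regular. Then $\partial_\tau f=Pf+Af-ie^\varphi E$, where
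\[
P=\varphi_\tau+\tfrac12(\varphi_yD+D\varphi_y),\qquad A=-i\left(\tfrac12D^2-\tfrac12\varphi_y^2+B\right)
\]
are symmetric and antisymmetric, respectively. Since $B$ commutes with $P$,
\begin{equation}\label{comm}
\mathcal C\equiv P_\tau+[P,A]=\varphi_{\tau\tau}+\varphi_{y\tau}D+D\varphi_{y\tau}+D\varphi_{yy}D+\varphi_{yy}\varphi_y^2-\tfrac14\varphi_{yyyy}.
\end{equation}
Differentiation gives
\begin{align}\label{conv}
\frac{d}{d\tau}\langle Pf,f\rangle&=\langle\mathcal Cf,f\rangle+2\|Pf\|^2+2\,\mathrm{Re}\langle-ie^\varphi E,Pf\rangle\nonumber\\
&\ge\langle\mathcal Cf,f\rangle+\|Pf\|^2-\|e^\varphi E\|^2 .
\end{align}

We first prove that, with $\lambda=aT/2$,
\begin{equation}\label{decay}
\int_0^Tt^2\,\|e^{\lambda z/t}\psi(t)\|^2\,dt<\infty .
\end{equation}
For $0<s<1$, apply Eq.~(\ref{lens}) to Eq.~(\ref{free}) with $b=t+s$, $y=z/b$ and $\tau=-1/b$. The new source satisfies $|E|\le Mb^2|u|$. Fix a smooth $\zeta$ with $\zeta=0$ for $y\le0$, $0\le\zeta'\le1$, and $\zeta'=1$ for $y\ge1$. For $0<\eta\le1/2$, put
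\[
\varphi=\Phi(y)+\frac{M^2+2}{6\tau^2},\qquad\Phi(0)=0,\qquad\frac1{\Phi'}=\frac1\lambda+\eta\zeta .
\]
The weight $e^\Phi$ and its derivatives grow polynomially, so $f$ is regular. Also, $\Phi=\lambda y$ for $y\le0$, and $\Phi$ increases to $\lambda y$ as $\eta\to0$.

We have $\Phi''=-\eta\zeta'\Phi'^2$, and both $\Phi''$ and $\Phi''''$ are $O(\eta)$. Since $\Phi'D=P-\varphi_\tau+\frac i2\Phi''$ and $\varphi_\tau$ is bounded,
\[
\langle D\Phi''Df,f\rangle\ge-\eta\|\Phi'Df\|^2\ge-2\eta\|Pf\|^2-C\eta\|f\|^2 .
\]
As $\varphi_{\tau\tau}=(M^2+2)b^4$, Eq.~(\ref{conv}) yields
\[
\frac d{d\tau}\langle Pf,f\rangle\ge(2b^4-C\eta)\|f\|^2\ge b^4\|f\|^2
\]
once $C\eta\le s^4$. At the two ends of the interval we use
\[
|\langle Pf,f\rangle|\le C\|e^{2\Phi}u\|\,(\|u\|+\|Du\|),\qquad\|Du\|=\|(-ib\,\partial_z-z)\psi\| .
\]
At $t=0$ we have $e^{2\Phi}\le1$ on the support of $u$, and at $t=T$ we have $e^{2\Phi}\le\max(1,e^{az})$. The boundary terms are thus bounded independently of $s$ and $\eta$, and so is $\int_0^Tb^2\|e^{\Phi(z/b)}\psi\|^2dt$. Letting $\eta\to0$ and then $s\to0$, we obtain Eq.~(\ref{decay}) from Fatou's lemma.

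We now show that $\psi(0)$ vanishes in a slab $-d\le z\le0$. Choose $p\in C_c^\infty((1,2))$ with $0\le p\le1$ and $p=1$ on an interval $J$. Choose $\theta\in C_c^\infty((1,2))$ equal to $1$ near the support of $p$, and $\chi_0\in C_c^\infty((1,7))$ equal to $1$ on $[2,6]$. Fix $\kappa>0$ with $\kappa^2=1+4\sup|p''|$, and then $d>0$ with $49\kappa d<\lambda/2$. For small $\ell>0$, put
\[
w=z+4d\,p(t/\ell),\qquad\varphi=\frac{\kappa w^2}{2\ell},\qquad\chi=\theta(t/\ell)\,\chi_0(w/d).
\]
We apply Eq.~(\ref{conv}) in the variables $(z,t)$ to $u=\chi\psi$, for which
\[
E=V\chi\psi+i\chi_t\psi+\chi_z\partial_z\psi+\tfrac12\chi_{zz}\psi .
\]
Equation (\ref{comm}) becomes
\[
\mathcal C=\frac\kappa\ell(D+w_t)^2+\frac{\kappa w}{\ell^3}\left(\kappa^2w+4d\,p''\right).
\]
Since $w\ge d$ on the support of $f$, this gives $\langle\mathcal Cf,f\rangle\ge d^2\ell^{-3}\|f\|^2$. There are no boundary terms, and for small $\ell$ the term $V\chi\psi$ is absorbed by this lower bound.

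The derivatives of $\chi$ are $O(1/\ell)$. They are supported either where $w\le2d$, or where $z\ge d$ and $w\le7d$. In the latter region, $\chi_z$ vanishes unless $z\ge2d$. Hence
\[
\int\|f\|^2dt\le C\left(e^{4\kappa d^2/\ell}+e^{49\kappa d^2/\ell}I_\ell\right),\qquad
I_\ell=\int_\ell^{2\ell}\left(\|\psi\|^2_{z\ge d}+\|\partial_z\psi\|^2_{z\ge2d}\right)dt,
\]
where subscripts indicate the region of integration. Integration by parts with a cutoff gives $\|\partial_z\psi\|^2_{z\ge2d}\le C\|\psi\|_{z\ge d}\|\psi\|_{H^2}$. By Eq.~(\ref{decay}) and the Cauchy-Schwarz inequality, it follows that $I_\ell\le C\ell^{-1/2}e^{-\lambda d/2\ell}$. By the choice of $d$, the term containing $I_\ell$ tends to zero.

For $t/\ell\in J$ and $-d\le z\le0$, we have $\chi=1$ and $w\ge3d$. Therefore
\[
\frac1\ell\int_{\ell J}\|\psi(t)\|^2_{-d\le z\le0}\,dt\le\frac C\ell\,e^{-5\kappa d^2/\ell}\longrightarrow0\qquad(\ell\to0).
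\]
By continuity in time, $\psi(0)$ vanishes in the slab. This contradicts the minimality of $z_0=0$ and proves Theorem 2.

\medskip
Taken together, the two theorems determine the loading time.

\medskip
\noindent\textit{Let $\omega>0$, and fix a nonzero product state $\psi_\bot\psi_z\in\Sc$ whose longitudinal factor decays exponentially. Consider the times $T$ in which every state of $\Sc$ with the same norm can be brought exactly onto it by a regular solution with a controlling potential (\ref{class}). Their infimum is $\pi/\omega$, whether $W$ is required to be localized or only bounded. In an isotropic trap the same is true with $U=0$.}

\medskip
\noindent Indeed, Theorem 1 covers every $T>\pi/\omega$, while for $T<\pi/\omega$ Theorem 2 excludes every compactly supported initial state. This applies to each product of Hermite-Gauss modes with a bright soliton found in Ref.~\cite{F2}.

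\section{Conclusions and Remarks}

We have shown that the decomposition of the controlled 3D GPE into Eqs.~(\ref{pair}) and (\ref{hold}) does not require a factorized initial state. Any Schwartz state can be made to coincide with a prescribed product solution of the same norm after a finite time, for either sign and any strength of the interaction. No vortex has to be tracked, and the potential has no singularities.

The threshold $\pi/\omega$ has a simple reading. To remove the distant zeros, the construction emits a weak flux of very fast atoms from the centre of the trap. Their flight is essentially unaffected by the control, and they can be reabsorbed when the trap brings them back, half a period later. Theorem 2 shows that no other strategy with bounded $W$ is faster for all states. For $\omega=0$, a compactly supported state can never be loaded exactly onto a soliton in this way. If the longitudinal trap may also be retuned, Theorem 1 applies in any time $T$ and for any original trap, by switching to an isotropic trap of frequency larger than $\pi/T$.

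The results have some limits. The loading potential is freely shaped and has finitely many switching times, and we give no bound on its size. The vanishing of the transverse average of $V_{contr}$, imposed in Ref.~\cite{F1}, holds for $t\ge T$ but is not claimed during the loading. Two questions remain open: the borderline case $T=\pi/\omega$, and whether the lower bound of Theorem 2 is attained in an anisotropic harmonic trap with $U=0$, when $z$ is the axis of weakest confinement.

\begin{thebibliography}{99}

\bibitem{DGPS} F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999).

\bibitem{F1} R. Fedele, D. Jovanovi\'c, S. De Nicola, B. Eliasson and P. K. Shukla, \textit{Some mathematical aspects in determining the 3D controlled solutions of the Gross-Pitaevskii equation}, arXiv:0907.1240.

\bibitem{F2} R. Fedele, D. Jovanovi\'c, B. Eliasson, S. De Nicola and P. K. Shukla, \textit{Stability and collapse of localized solutions of the controlled three-dimensional Gross-Pitaevskii equation}, arXiv:0908.1151; see also arXiv:0907.1595.

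\bibitem{FF} S. Masuda and K. Nakamura, arXiv:0910.0301; E. Torrontegui, S. Mart\'inez-Garaot, A. Ruschhaupt and J. G. Muga, arXiv:1204.3594.

\bibitem{STA} A. Patra and C. Jarzynski, arXiv:1707.01490; D. Gu\'ery-Odelin \textit{et al.}, Rev. Mod. Phys. \textbf{91}, 045001 (2019).

\bibitem{BL} K. Beauchard and C. Laurent, J. Math. Pures Appl. \textbf{94}, 520 (2010).

\bibitem{Puel} J.-P. Puel, ESAIM Control Optim. Calc. Var. \textbf{22}, 1264 (2016).

\bibitem{N09} V. Nersesyan, \textit{Global approximate controllability for Schr\"odinger equation in higher Sobolev norms and applications}, arXiv:0905.2438.

\bibitem{BDR} R. Buffe, A. Duca and T. Robert, \textit{Low-regularity evolution and control for the nonlinear Schr\"odinger equation with singular bilinear interactions}, arXiv:2611.33122.

\bibitem{N26} V. Nersesyan, \textit{Small-time global exact controllability of nonlinear Schr\"odinger equations on the circle with bilinear controls}, arXiv:2611.29575.

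\bibitem{DP} A. Duca and E. Pozzoli, arXiv:2307.15819.

\bibitem{BP} K. Beauchard and E. Pozzoli, arXiv:2407.05698 and arXiv:2410.02383; K. Beauchard, R. Carles and E. Pozzoli, arXiv:2510.14461.

\bibitem{Nied} U. Niederer, Helv. Phys. Acta \textbf{46}, 191 (1973).

\bibitem{LB} S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. \textbf{82}, 1784 (1999).

\bibitem{Folland} G. B. Folland, \textit{Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chap.~1.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Chaps.~3, 6, 8 and 9.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \textit{A theorem of Paley-Wiener type for Schr\"odinger evolutions}, arXiv:1201.5587.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Bull. Amer. Math. Soc. \textbf{49}, 415 (2012); A. D. Ionescu and C. E. Kenig, Acta Math. \textbf{193}, 193 (2004).

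\end{thebibliography}

\end{document}
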